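# Logspace Drawings of Planar Graphs via Local Reductions and Schnyder Woods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple planar graph with $n\ge 3$ vertices. We compute a straight-line drawing of $G$ on the $(n-2)\times(n-2)$ grid deterministically in $O(\log n)$ space. This settles a problem raised by Tewari and Vinodchandran, whose logspace drawings have bends. For straight edges, the best previous bound known to us is $O(\log^2 n)$, even with no limit on the grid.

If $G$ is a triconnected plane graph with $f$ faces, $O(\log n)$ space also suffices for a Schnyder wood and for a convex drawing on the $(f-1)\times(f-1)$ grid. Drawing with a prescribed outer face is hard for logspace, so this determines the complexity of the problem. If $G$ is triangulated, we also obtain a canonical ordering.

The algorithms rest on a general theorem that runs recursive local reductions of planar structures with $O(1)$ bits per level of recursion.

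## 1 Introduction

The subject of this paper is drawing a planar graph with straight, noncrossing edges. Algorithms for this task are compared by three criteria: (1) the size of the grid that holds the vertices, (2) the shape of the faces, and (3) the time and space used. We show that the classical guarantees for the first two can be met in logarithmic space.

Every simple planar graph has a straight-line drawing [14]. Tutte [29] proved that a triconnected one has a *convex* drawing, in which every face is bounded by a convex polygon. De Fraysseix, Pach and Pollack [11] introduced canonical orderings to draw an $n$-vertex planar graph on a grid of side $O(n)$. Schnyder [27] reached side $n-2$ using the three trees now called a Schnyder wood. Di Battista, Tamassia and Vismara [12] and Felsner [15] extended his method to convex drawings.

Less is known about space. Tutte's method solves a linear system, so it runs in $O(\log^2 n)$ space [9], but its coordinates can be exponentially large. Kao, Fürer, He and Raghavachari [20] computed Schnyder's drawing in $O(\log n\log\log n)$ deterministic parallel time. He and Kao [18] parallelized canonical orderings and convex drawings of triconnected graphs. These parallel algorithms yield polylogarithmic space. A *combinatorial* embedding can be found in logspace [1, 10, 25]. Tewari and Vinodchandran [28] sought a *straight-line* embedding in logspace for their work on isolation in planar graphs. They obtained a piecewise straight one and left the problem open.

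We solve this problem with Schnyder's grid size, and we solve its convex version as well. Figure 1 places the results beside earlier ones.

| input | drawing | previous space | ours |
|---|---|---|---|
| planar | edges may bend | $O(\log n)$ [28] | |
| planar | straight-line, any grid | $O(\log^2 n)$ [9, 29] | $O(\log n)$ |
| planar | straight-line, side $n-2$ | polylogarithmic [20] | $O(\log n)$ |
| triconnected | convex, any grid | $O(\log^2 n)$ [9, 29] | $O(\log n)$ |
| triconnected | convex, side $O(n)$ | polylogarithmic [18] | $O(\log n)$ |

*Figure 1. Deterministic working space for drawing an $n$-vertex graph.*

Like the algorithm of [20], ours shrinks the graph for $O(\log n)$ rounds and then undoes the rounds. Done directly, each round costs $\Theta(\log n)$ bits. We bring this down to $O(1)$ with two new tools.

The first tool is a general simulation theorem. As in Reingold's algorithm [25], one cursor moves through all the reduced graphs, none of which is stored. Choosing where to reduce and comparing vertex names would each still cost a nonconstant number of bits per round. For the choice, we share one short seed among many rounds. Separators enter only in its analysis, as they do in property testing [3]. For the comparison, we use catalytic memory [6, 8, 24].

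The second tool is a reduction of triconnected plane graphs. It applies to a linear number of edges, it can be certified safe from a bounded neighborhood, and it can be undone locally on a Schnyder wood.

Section 2 proves the simulation theorem. Section 3 gives the reduction and computes Schnyder woods. Section 4 derives the drawings. The later sections use §2 only through Fact 1, the definitions of §2.2, and Theorem 2.4.

*Remark.* All our algorithms are deterministic. They run in polynomial time because they use logarithmic space. We make no attempt to keep the constants small.

## 2 New Space-Saving Tools

### 2.1 Basics

The input is read-only, the output is write-only, and only the work tape is counted. A composition of $O(1)$ logspace algorithms runs in logspace. A plane graph is given by its rotation system and its outer face. A grid has *side* $k$, or is $k\times k$, if its coordinates range over $0,\dots,k$. Logarithms are binary.

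**Fact 1** (see [1, 10, 25]). *Connectivity in undirected graphs can be decided in logspace. A combinatorial embedding of a planar graph can be computed in logspace.*

**Fact 2** (see [21]). *For every $s\ge1$, an $N$-vertex planar graph of maximum degree 3 can be partitioned into pieces of at most $s$ vertices so that only $O(N/\sqrt s)$ vertices have a neighbor in another piece.*

**Fact 3** (folklore). *Given $S$, one can compute in $S^{O(1)}$ space a list $Y$ of $S^{O(1)}$ strings in $\{0,1\}^S$ with the following property. Every Boolean circuit with $S$ inputs and at most $S$ gates accepts a fraction of $Y$ that is within $1/S$ of its acceptance probability on a uniform input.*

Indeed, there are $2^{O(S\log S)}$ such circuits. By the Chernoff bound, a random list of $O(S^3\log S)$ strings works, and exhaustive search finds one.

### 2.2 Local Reductions

Fix a word length $L$. A *network* $X$ has a set of *nodes* in $\{0,1\}^L$ and three involutions $\sigma_0,\sigma_1,\sigma_2$ of that set. Each node $u$ carries a one-bit *tag* and two *names* $\nu_1(u),\nu_2(u)\in\{0,1\}^L$. We put $\nu_0(u)=u$ and write $|X|$ for the number of nodes. The *underlying graph* joins $u$ to its *neighbors* $\sigma_i(u)$.

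For a word $w$ over $\{0,1,2\}$, let $uw$ be the node reached from $u$ by applying the corresponding involutions in order. Reading $w$ backwards leads from $uw$ to $u$. Let $N_r(u)=\{uw:|w|\le r\}$. The *$r$-view* of $u$ records the tag of $uw$ and the truth value of
$$\nu_a(uw)=\nu_a(uw')$$
for all $|w|,|w'|\le r$ and $a\in\{0,1,2\}$. For constant $r$, it has $O(1)$ bits.

Let $\mathcal C$ be a class of networks whose underlying graphs are planar. Certain labelings of the nodes, by a fixed finite alphabet, are called *solutions*. We assume that every network in $\mathcal C$ has a solution. We also assume that solutions are preserved when nodes and names are renamed injectively.

A *local reduction* for $\mathcal C$ consists of constants $r,\varepsilon,C>0$ and a fixed finite rule. From the $r$-view of a node $u$ of $X\in\mathcal C$, the rule decides whether $u$ is *active*. If so, it prescribes a *rewriting* at $u$. We require the following.

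- **(R1)** The rewriting removes at least one node and may give other nodes new neighbors and new names $\nu_1,\nu_2$. A new name is a copy of an old one. Every node that is removed, changed, made a new neighbor, or copied from is specified as $uw$ with $|w|\le r$. Tags do not change. The result belongs to $\mathcal C$.
- **(R2)** Every solution of the result becomes a solution of $X$ after relabeling $N_r(u)$. The new labels are a fixed function of the $r$-view of $u$ and the labels of the surviving nodes of $N_r(u)$.
- **(R3)** Every $X\in\mathcal C$ has at least $\varepsilon|X|-C$ active nodes.

A *round* uses one bit, or *coin*, per node. A node $u$ *fires* if it is active and is the only node of $N_{2r}(u)$ with coin 1. The sets $N_r(u)$ of the firing nodes are disjoint, so a rewriting at one of them preserves the $r$-views of the others. We can therefore perform all these rewritings one after another. The result $X'$ belongs to $\mathcal C$ and does not depend on their order.

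Let $R=3r$, and let $K=3^{R+1}$, which bounds $|N_R(v)|$. The *outlook* of a node $v$ is its $R$-view together with the coins of the nodes $vw$ with $|w|\le R$.

**Lemma 2.1.**

1. *The outlook of $v$ determines whether $v$ survives the round. If it does, the outlook also gives words $w$ of length at most $R$ that express its neighbors in $X'$ as $vw$ and its names in $X'$ as $\nu_a(vw)$, evaluated in $X$.*
2. *Every solution of $X'$ yields a solution of $X$. The label of $v$ is a function of its outlook and of the labels of some surviving nodes $vw$, where the words $w$ are given by the outlook.*
3. *There are constants $\gamma,C_1>0$ such that $t$ rounds with independent fair coins leave at most $(1-\gamma)^t|X|+C_1$ nodes in expectation.*

*Proof.* Statements 1 and 2. Only a firing node $u\in N_r(v)$ can affect $v$, and there is at most one such node. Whether $u$ fires, and how, is determined within $N_{2r}(u)\subseteq N_R(v)$. Now apply (R1), and apply (R2) to the rewritings in reverse order. These relabelings read and write disjoint sets.

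Statement 3. An active node fires with probability at least $p=2^{-K}$. Hence $\mathbb E|X'|\le(1-p\varepsilon)|X|+pC$. Take $\gamma=p\varepsilon$ and $C_1=C/\varepsilon$. ∎

### 2.3 Coins from Short Seeds

A *table* assigns a coin to every pair $(j,u)$ with $1\le j\le t$ and $u\in\{0,1\}^L$. It thus drives $t$ rounds. The next lemma shows that $O(t)$ bits suffice to specify a good table for $t$ rounds together.

**Lemma 2.2.** *There is a constant $\eta>0$ such that for every large $L$ there are $t=\Theta(\log L)$ and a family of tables, indexed by $O(\log L)$ bits, with the following properties.*

1. *A coin can be computed from the index, $j$ and $u$ in $O(L)$ space.*
2. *For every $X\in\mathcal C$, some table leaves at most $2^{-\eta t}|X|+C_1$ nodes after $t$ rounds.*

*Proof.* Let $t=\lfloor\delta\log L\rfloor$, where $\delta>0$ is a small constant. Let $s=K^{4t}$, and let $M$ be the least power of two with $M\ge s^3$. Let $\mathbb F$ be the smallest field of characteristic 2 with at least $LM$ elements.

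Read $u\in\{0,1\}^L$ as a polynomial of degree less than $L$. For $\alpha,\beta\in\mathbb F$, let $h(u)$ be the first $\log M$ bits of $\beta\cdot u(\alpha)$. For random $\alpha,\beta$, two distinct nodes have the same value of $h$ with probability at most $L/|\mathbb F|+1/M\le2/M$.

Take $Y$ from Fact 3 with $S=s^c$, where $c$ is a large constant independent of $\delta$. Read the first $tM$ bits of $y\in Y$ as a $t\times M$ array. The table indexed by $(\alpha,\beta,y)$ gives $(j,u)$ the coin $y[j,h(u)]$.

Statement 1. We have $S^{O(1)}=2^{O(t)}\le L$ if $\delta$ is small enough. So $Y$ can be recomputed in $O(L)$ space whenever it is needed. The index consists of $\alpha$, $\beta$ and a position in $Y$, and has $O(\log L)$ bits.

Statement 2. Let $N=|X|$, and let $X=X_0,X_1,\dots,X_t$ be the successive networks. Partition $X$ by Fact 2. The partition is used only in this proof.

*Mark* the $b=O(N/\sqrt s)$ nodes of $X_0$ that have a neighbor in another piece. A node of $X_{j-1}$ is *exposed* in round $j$ if it is within distance $R$ of a marked node of $X_{j-1}$. The marked nodes of $X_j$ are the exposed nodes that survive. For any coins, at most $K^jb$ nodes are exposed in round $j$.

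Let $z(u)=1$ if $u$ is removed in a round in which it is not exposed, and let $z(u)=0$ otherwise. Then
$$N-\sum_u z(u)-2K^tb\;\le\;|X_t|\;\le\;N-\sum_u z(u).\tag{1}$$

We claim that for $u$ in a piece $P$, a circuit of size $s^{O(1)}$ computes $z(u)$ from the coins of the nodes of $P$. The restriction of $X$ to $P$ is built into the circuit, with names replaced by numbers of size $O(s)$ that preserve their equalities. After round $j$, the circuit holds the list of the unmarked nodes of $X_j$ in $P$, with their neighbors and names. The invariant is that these neighbors lie in $P$ and these names are original names of nodes of $P$. It holds for $j=0$.

To perform the next round, search to depth $R$ from each listed node $v$. The node $v$ is exposed exactly when the search meets an unlisted node. Otherwise its outlook can be read from the list and the coins of $P$. Lemma 2.1(1) then gives its fate and its new data, and preserves the invariant. The whole simulation takes time polynomial in $s$, which proves the claim.

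Let $\mu_u$ be the mean of $z(u)$ under independent fair coins. Now choose a table at random. The function $h$ is injective on $P$ with probability at least $1-s^2/M\ge1-1/s$. Fix such an $h$. Then $z(u)$ is computed from $y$ by a circuit with at most $S$ gates, and its mean for a uniform string $y$ is $\mu_u$. By Fact 3, the mean of $z(u)$ over all tables is at least $\mu_u-2/s$.

Apply the right side of (1) to the random table, and apply the left side and Lemma 2.1(3) to fair coins. The mean of $|X_t|$ over all tables is then at most
$$(1-\gamma)^tN+C_1+2K^tb+\frac{2N}{s}=\bigl((1-\gamma)^t+O(K^{-t})\bigr)N+C_1 .$$
For large $t$, this is at most $2^{-\eta t}N+C_1$ with a constant $\eta>0$. ∎

### 2.4 Comparing Names in Borrowed Memory

A view requires exact comparisons of $L$-bit names. We cannot hold one name while fetching the other, since the fetch is recursive. Instead, all levels of the recursion share the same registers, as in [8]. Pyne, Sheffield and Wang [24] showed that equality can be tested in such a setting with $O(1)$ clean bits. We give a self-contained version with $O(L)$ shared bits.

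Write an $L$-bit string as a vector of $k=O(L/\log L)$ digits in base $g=2^{\lceil(\log L)/2\rceil}\le2\sqrt L$. For each $q\in\{3L,3L+1\}$, take registers $\rho_q\in\mathbb Z_q^k$, $\zeta_q\in\mathbb Z_q$ and $T_q\in\{0,1\}^q$. They occupy $O(L)$ bits in total.

**Lemma 2.3.** *A fixed program with $O(1)$ steps and $O(1)$ private bits decides whether two $L$-bit strings $x$ and $y$ are equal. It accesses them only by adding or subtracting their digit vectors to or from some $\rho_q$. Each other step operates on the registers in $O(L)$ space. The program is correct for every initial content of the registers, and it restores that content.*

*Proof.* Let $\Delta=2\|x-y\|^2$. Then $0\le\Delta<2kg^2\le8L^2$. The two moduli are coprime and their product exceeds $8L^2$. So $x=y$ if and only if both moduli divide $\Delta$.

Fix $q$ and drop the subscript. We have
$$\Delta\equiv\|\rho+(x-y)\|^2+\|\rho-(x-y)\|^2-2\|\rho\|^2\pmod q .$$
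With $O(1)$ accesses, we can move $\rho$ through these three vectors and back to its initial value, updating $\zeta$ on the way. This adds $\Delta$ to $\zeta$, or subtracts it, and changes nothing else.

Read the bit $T[\zeta]$. Add $\Delta$ to $\zeta$, flip $T[\zeta]$, and subtract $\Delta$ from $\zeta$. Read $T[\zeta]$ again. The two bits differ exactly when $q$ divides $\Delta$. Repeating the addition, flip and subtraction restores $T$. ∎

### 2.5 Running a Reduction

**Theorem 2.4.** *If $\mathcal C$ has a local reduction, then a solution of a given $X\in\mathcal C$ can be computed in $O(L)$ space.*

*Proof.* By padding, assume that $L$ is large enough for Lemma 2.2 and that $2^{-\eta t}\le1/2$. A *seed* is a list of $\lceil L/(\eta t)\rceil$ table indices. It has $O(L)$ bits and drives $J=O(L)$ rounds, which produce networks $X=X_0,\dots,X_J$. Since $|X|\le2^L$, Lemma 2.2 shows that some seed gives $|X_J|\le1+2C_1$.

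The global memory holds a seed, a *cursor* containing one node, a counter for the current level $j$, the registers of §2.4, and $O(L)$ bits of scratch space. The following procedures assume that the cursor is at a node $u$ of $X_j$.

- $\mathrm{Move}_j(i)$ moves the cursor to the neighbor $\sigma_i(u)$ in $X_j$.
- $\mathrm{Add}_j(a,q,\pm)$ adds or subtracts the digit vector of $\nu_a(u)$ in $X_j$ to or from $\rho_q$.
- $\mathrm{Look}_j$, for $j<J$, returns the outlook of $u$ in round $j+1$.

The last two leave the cursor at $u$.

For $j=0$, Move and Add read the input. For $a=0$, Add reads the cursor. In the remaining cases, both first call $\mathrm{Look}_{j-1}$ and obtain a word $w$ from Lemma 2.1(1). Then $\mathrm{Move}_j$ walks along $w$ using $\mathrm{Move}_{j-1}$. The procedure $\mathrm{Add}_j$ walks along $w$ in the same way, calls $\mathrm{Add}_{j-1}$, and walks back along $w$ reversed.

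The procedure $\mathrm{Look}_j$ visits each $uw$ with $|w|\le R$ using $\mathrm{Move}_j$. It reads the tag from the input, computes the coin from the seed, and walks back. It decides each equation $\nu_a(uw)=\nu_a(uw')$ by Lemma 2.3. Each access in that lemma is made by walking to the node, calling $\mathrm{Add}_j$, and walking back.

By induction on $j$, these procedures work for every content of the registers. Move and Look restore the registers, and Add changes them only as specified. In particular, a comparison made inside an access does not disturb the comparison that requested the access.

A pending call stores its arguments, its program counter, and $O(1)$ outlooks and words. This is $O(1)$ bits. The level counter is adjusted on each call and return, and no scratch space is held across a call. The recursion depth is $O(J)$, so the procedures use $O(L)$ space.

A node of $X$ belongs to $X_J$ if it survives each round. We test this by calling $\mathrm{Look}_0,\mathrm{Look}_1,\dots$ in turn, stopping if the node is removed. Hence we can count $|X_J|$. We try all seeds until $|X_J|\le1+2C_1$. We then write down $X_J$ in $O(L)$ bits, using $\mathrm{Move}_J$ and $\mathrm{Add}_J$. There are finitely many possibilities for $X_J$ up to renaming, so a solution can be looked up.

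Finally, let $\mathrm{Label}_j$ return the label of the cursor's node in a solution of $X_j$. For $j=J$, it reads the stored solution. For $j<J$, it calls $\mathrm{Look}_j$, visits the surviving nodes specified by Lemma 2.1(2), calls $\mathrm{Label}_{j+1}$ at each, and returns the cursor to its start. This adds $J$ pending calls of $O(1)$ bits. We output $\mathrm{Label}_0$ at every node. ∎

## 3 Schnyder Woods in Logarithmic Space

### 3.1 Pointings

A *polyhedron* is a simple triconnected graph embedded in the sphere. The dual $H^*$ of a polyhedron $H$ is a polyhedron, and we identify each edge with its dual edge. Two faces *meet properly* if the intersection of their boundaries is empty, one vertex, or one edge.

**Fact 4** (see [23, §5.5]). *A connected multigraph in the sphere with at least four edges is a polyhedron if and only if every face is bounded by a cycle and every two faces meet properly.*

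The fact is usually stated for simple graphs. The two conditions exclude loops and parallel edges, except in a single loop and in the graph with exactly three parallel edges.

The *elements* of $H$ are its vertices and faces. The *degree* of a face is its number of edges. The *corners* of an edge are its two ends and its two faces. Suppose that $H$ has $m$ edges and that each element $x$ has a *demand* $d(x)$, where
$$\sum_x\bigl(\deg x-d(x)\bigr)=m.\tag{2}$$
A *pointing* lets every edge point to one of its corners so that each element $x$ receives exactly $\deg x-d(x)$ pointers. An edge incident to $x$ is *free at* $x$ if it does not point to $x$. Thus exactly $d(x)$ edges must be free at $x$. By (2), if all elements but one receive the right number of pointers, so does the last. The notion is symmetric in $H$ and $H^*$.

A *rooted* polyhedron has a distinguished vertex $\infty$ of degree 3. The demand of $\infty$ is 0, the three faces at $\infty$ have demand 2, and all other elements have demand 3. Equation (2) follows from Euler's formula.

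Let $G$ be a triconnected plane graph, and let $a_1,a_2,a_3$ lie clockwise on its outer face. Joining these vertices to a new vertex $\infty$ in the outer face gives a rooted polyhedron $G^+$. A *Schnyder wood* of $G$ directs each edge in one or both ways and colors each direction with 1, 2 or 3, taken modulo 3, subject to the following rules.

- The two directions of an edge have different colors.
- The edge $a_i\infty$ leaves $a_i$ in color $i$.
- Each vertex of $G$ has exactly one outgoing edge $e_i$ of each color $i$, and $e_1,e_2,e_3$ occur clockwise. Edges entering in color $i$ lie in the clockwise sector from $e_{i+1}$ to $e_{i-1}$.
- No inner face is bounded by a directed cycle of one color.

The edges of color $i$ in $G$ form a spanning tree directed toward $a_i$. Give the *label* $i$ to each angle of $G^+$ that lies at a vertex of $G$ in the sector from $e_{i+1}$ to $e_{i-1}$.

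**Fact 5** (see [15, 16, 22] and [17, §3]).

1. *Every rooted polyhedron has a pointing.*
2. *The pointings of $G^+$ are in bijection with the Schnyder woods of $G$. An edge leaves a vertex $v$ exactly when it is free at $v$. Going clockwise around an inner face $F$ of $G$, the angle label increases by 1 across each edge free at $F$ and is unchanged across the other edges.*

In the cited papers, a pointing appears as an $\alpha_S$-orientation of the primal–dual completion. The edge points along the single arc leaving its edge-vertex. Statement 1 is then the existence of Schnyder woods for internally triconnected maps.

### 3.2 Removing One Edge

Let $e=xy$ be an edge of a polyhedron $H$, with faces $A$ and $B$. Let $p_x$ and $q_x$ be the edges other than $e$ at $x$ on $A$ and on $B$, respectively. Define $p_y$ and $q_y$ likewise. These four edges are distinct.

We obtain $H\ominus e$ as in [2]. Delete $e$, which merges $A$ and $B$. If $x$ has degree 3 in $H$, also suppress $x$, which merges $p_x$ and $q_x$ into one edge. Treat $y$ in the same way. The dual operation $H\oslash e=(H^*\ominus e)^*$ contracts $e$ and merges the two remaining edges of each triangular face at $e$.

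A face *blocks* $e$ if it contains neither $x$ nor $y$ but shares a vertex with $A$ and a vertex with $B$. The next lemma is a planar form of Bixby's lemma [4] that says which operation to use.

**Lemma 3.1.** *Let $H$ have at least seven edges.*

1. *If no face blocks $e$, then $H\ominus e$ is a polyhedron.*
2. *If some face blocks $e$, then $H\oslash e$ is a polyhedron.*

*Proof.* Statement 1. We check Fact 4. Since $A$ and $B$ meet exactly in $e$, the merged face is bounded by a cycle. The other faces remain bounded by cycles. Any two of them meet as before, because a suppressed vertex lies on only one of them.

Consider a face $Z\ne A,B$. If it contains neither $x$ nor $y$, then it meets at most one of $A$ and $B$, so it meets the merged face properly. It cannot contain both $x$ and $y$, for then it would contain $e$. Suppose that it contains $x$. It meets $A$ in $x$ or $p_x$, and it meets $B$ in $x$ or $q_x$. It contains both $p_x$ and $q_x$ exactly when $x$ has degree 3, and then these two edges are merged. So again $Z$ meets the merged face properly.

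Statement 2. Let $Z$ block $e$, sharing a vertex $v$ with $A$ and a vertex $v'$ with $B$. Draw a simple closed curve from the midpoint of $e$ through $A$ to $v$, through $Z$ to $v'$, and through $B$ back to $e$. The curve crosses $e$ once, so it separates $x$ from $y$.

By Statement 1 for $H^*$, it suffices to show that no face of $H^*$ blocks $e$. Such a face would be a vertex $z$ of $H$ that lies on neither $A$ nor $B$, and that shares a face with $x$ and a face with $y$. These faces differ from $A$ and $B$ because they contain $z$. They differ from $Z$ because they contain $x$ or $y$. Hence arcs through them join $x$ to $z$ and $z$ to $y$ while avoiding the curve, a contradiction. ∎

Local modifications of Schnyder woods are used in [5, 17, 20]. We need one that works for every pointing and inspects only one of the two faces.

**Lemma 3.2.** *Let $H$ and $H\ominus e$ be polyhedra, and let the demands of $H$ satisfy (2). Assume that $d(A)=3$, that $d(B)\le3$, and that each end of $e$ of degree 3 has demand 3. In $H\ominus e$, give the merged face demand $d(B)$ and keep the other demands.*

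*Then every pointing of $H\ominus e$ yields a pointing of $H$ by setting the pointers of $e,p_x,p_y,q_x,q_y$. These pointers depend only on whether $x$ and $y$ have degree 3 and on the old pointers along $A$ and at $q_x,q_y$.*

*Proof.* Call an edge other than $e$ on $A$ or $B$ *tight* if it, or the merged edge containing it, is free at the merged face. At most three edges of $H\ominus e$ are free at that face. Let $a\le3$ be the number of tight edges on $A$.

We first assign provisional pointers to all edges but $e$. An unmerged edge keeps its pointer. A pointer to the merged face is read as a pointer to whichever of $A$ and $B$ contains the edge. We treat the end $x$ as follows, and $y$ likewise.

- Suppose that $\deg x\ge4$. Since $e$ raises its degree, $x$ lacks one pointer.
- Suppose that $\deg x=3$, and let $Z_x$ be the third face at $x$. Its degree is one larger in $H$ than in $H\ominus e$.
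  - If $p_x$ and $q_x$ are tight, one of them inherits the pointer of the merged edge, and the other points to $Z_x$. Nothing is lacking.
  - Otherwise $p_x$ points to $A$ and $q_x$ points to $B$. Then $Z_x$ lacks one pointer.

When a pointer is lacking, we say that $x$ has a *debt*. If $p_x$ or $q_x$ is not tight, it points to $A$ or $B$, and it can *pay* the debt by pointing to the lacking corner instead. If $\deg x\ge4$, then $e$ can also pay, by pointing to $x$. At an end of degree 3 that has a debt, neither edge is tight.

*Case 1:* $a=3$. No unmerged edge on $B$ is tight. Let $q_x$ and $q_y$ pay any debts, and point $e$ to $A$.

*Case 2:* $a=2$. At most one unmerged edge on $B$ is tight. So $q_x$ and $q_y$ can pay all debts except possibly one, which is at an end of degree at least 4. Let $e$ pay that one. If there is no exception, point $e$ to $B$.

*Case 3:* $a=1$. We may assume that $p_x$ is not tight. Then $x$ has a debt, and $p_x$ pays it. If $\deg y\ge4$, let $e$ pay the debt of $y$. Otherwise let $q_y$ pay any debt of $y$, and point $e$ to $B$.

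*Case 4:* $a=0$. Both ends have debts. Let $p_x$ and $p_y$ pay them, and point $e$ to $B$.

The edges free at $A$ are its $a$ tight edges, those of $p_x,p_y$ that paid, and $e$ unless it points to $A$. In each case there are exactly three. All debts are paid, and an end of degree 3 receives no pointer. Thus every element other than $B$ receives the right number of pointers. By (2), so does $B$. ∎

### 3.3 Removing Many Edges

An element is *small* if its degree is at most 112, and *large* otherwise. An edge $e$ is *easy* in $H$ if

- both of its faces are small,
- every vertex on these faces, other than the ends of $e$, is small, and
- at least one end of $e$ is small.

**Lemma 3.3.** *In a polyhedron $H$ with $m$ edges, at least $m/449$ edges are easy in $H$ or in $H^*$.*

*Proof.* Let $k_V$ and $k_F$ be the numbers of large vertices and large faces, and let $k=k_V+k_F$. Let $D$ be the total degree of the large elements, so that $k\le D/112$.

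An edge that is not easy in $H$ lies on a large face or on a small face with a large vertex. There are at most $112D$ such edges. Hence at least $m-112D$ edges are easy.

For a second bound, we may assume by duality that the large vertices have total degree at least $D/2$. Call a face *heavy* if it is large or contains at least two large vertices. In each face of the second kind, join two large vertices by an arc. By Fact 4, two vertices share at most two faces. The arcs therefore form a planar multigraph with multiplicities at most 2, and there are at most $6k_V$ of them.

So the large vertices and the heavy faces number at most $7k$ together. Their incidences form a simple bipartite planar graph, which has at most $14k$ edges. An edge at a large vertex is easy unless one of its faces is heavy, and each incidence spoils at most two edges at that vertex. No easy edge has two large ends. Hence at least $D/2-28k\ge D/4$ edges are easy.

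The lemma follows because $\max\{m-112D,\;D/4\}\ge m/449$. ∎

We now represent a rooted polyhedron $H$ by a network. Its nodes are the $4m$ *flags*, that is, the triples of a mutually incident vertex, edge and face. The involutions $\sigma_0,\sigma_1,\sigma_2$ change the vertex, the edge and the face of a flag, respectively. The names $\nu_1$ and $\nu_2$ identify the vertex and the face. The tag marks the six flags at $\infty$. The underlying graph is dual to the barycentric subdivision of $H$, so it is planar.

Let $\mathcal C$ consist of all such networks. The label of a flag says whether its edge points to its vertex, to its face, or to neither. The solutions are the labelings that describe pointings. They exist by Fact 5(1).

**Lemma 3.4.** *The class $\mathcal C$ has a local reduction.*

*Proof.* Let $r_0$ be a large constant. A flag $u$ is active if its edge $e$ is easy in $H$ or in $H^*$ and $N_{r_0}(u)$ contains no tagged flag. Whether an element is small is seen by walking around it for a bounded number of steps and testing for a return. So a view of constant radius determines whether $u$ is active. Only $O(1)$ flags are near $\infty$, so Lemma 3.3 gives (R3).

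We describe the rewriting when $e$ is easy in $H$. Otherwise, vertices and faces are interchanged. All arbitrary choices are made by a fixed rule from the view of $u$.

Call the vertices of $A$ and $B$ other than $x,y$ *inner*. They are small, so the view lists the names of all faces at them. A face that occurs both at an inner vertex of $A$ and at an inner vertex of $B$ differs from $A$ and $B$. By Fact 4, it contains $x$ or $y$ exactly when it is the face across $p_x$ or across $p_y$. Comparing names therefore decides whether some face blocks $e$, even if that face is large.

We rewrite $H$ into $H\ominus e$ or $H\oslash e$ according to Lemma 3.1. The lemma applies because the only polyhedron with fewer than seven edges is $K_4$, which has no active flag.

Either operation is a sequence of at most three deletions and contractions of edges near $u$. Each step removes the four flags of an edge and changes $\sigma_1$ at the adjacent flags. It also merges two faces or two vertices, at least one of which is small. In the first step, this is because $e$ is easy. In a later step, one of the two has degree 2. The flags of a small one take the name of the other.

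All these changes lie within a constant distance of $u$ that is independent of $r_0$. Choose $r_0$ so large that no tagged flag is touched and every small corner of $e$ has demand 3. Then the result is again a rooted polyhedron, and (R1) holds.

The result is $H\ominus e$ or the dual of $H^*\ominus e$. Apply Lemma 3.2 to $H$ or $H^*$ accordingly. In the role of $A$, use a small one of the two elements merged in the first step. It has demand 3, as does every corner of $e$ of degree 3, and the merged element has the demand of the other one. Since this $A$ is small, the lemma reads and changes only labels within a constant distance of $u$. This proves (R2), with a sufficiently large constant $r$. ∎

We can now state the main result of this section.

**Theorem 3.5.** *Given a triconnected plane graph $G$ with $n$ vertices and outer vertices $a_1,a_2,a_3$, a Schnyder wood of $G$ can be computed in $O(\log n)$ space.*

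*Proof.* Build the network of $G^+$ with $L=O(\log n)$. The name of a face is its least flag, found by walking around the face. Lemma 3.4 and Theorem 2.4 give a pointing. By Fact 5(2), this determines the directions of the edges.

It remains to find the colors. Going clockwise around a vertex, the angle label increases by 1 across an outgoing edge and is otherwise unchanged. Around an inner face, it changes as in Fact 5(2). These two kinds of steps connect all angles at vertices of $G$. The angle just before $a_1\infty$, in clockwise order around $a_1$, has label 2.

Form a graph on the pairs (angle, label), joining the pairs that are consistent with one step. The true labels are those in the component of the known pair, so Fact 1 finds them. An outgoing edge has color $i$ if the angle just before it has label $i+1$. ∎

## 4 Drawings

### 4.1 Triconnected Plane Graphs

Fix a Schnyder wood of $G$. For a vertex $v$, let $P_i(v)$ be the path of color $i$ from $v$ to $a_i$.

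**Fact 6** (see [12, 15]). *The paths $P_1(v),P_2(v),P_3(v)$ share only $v$. They divide the inner faces into three regions, where $R_i(v)$ lies between $P_{i+1}(v)$ and $P_{i-1}(v)$. Let $v_i$ be the number of faces in $R_i(v)$. If $G$ has $f$ faces, then placing each $v$ at $(v_1,v_2)$ gives a convex drawing of $G$ on the $(f-1)\times(f-1)$ grid.*

**Theorem 4.1.**

1. *A convex drawing of a triconnected plane graph on the $(f-1)\times(f-1)$ grid, with the given outer face, can be computed in $O(\log n)$ space.*
2. *Computing a straight-line drawing with a given outer face on a polynomial grid is hard for logspace under $\mathrm{AC}^0$ reductions, even for triangulations of maximum degree 6.*

*Proof.* Statement 1. Compute a Schnyder wood by Theorem 3.5. Each path $P_i(v)$ can be followed with one pointer. Consider the face of $G^+$ that contains $\infty$ but not $a_i$. An inner face belongs to $R_i(v)$ exactly when it can be reached from that face in the dual without crossing the three paths or an edge at $\infty$. By Fact 1, we can count these faces. Now apply Fact 6.

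Statement 2. Given a directed path by its successor relation, deciding whether a vertex $u$ precedes a vertex $v$ is complete for logspace [13]. Replace each vertex of the path by a triangle. Join consecutive triangles by six edges to form a triangulated annulus, and let the first triangle bound the outer face. This construction is in $\mathrm{AC}^0$.

In every drawing with this outer face, the triangles are nested in the order of the path. So $u$ precedes $v$ exactly when the triangle of $u$ has the larger maximum abscissa. ∎

### 4.2 Plane Triangulations

Let $G$ be a simple plane triangulation with $n\ge4$ vertices and outer triangle $a_1a_2a_3$.

**Fact 7** (see [19, 27]; Statement 3 is also given in [7, §2.4]).

1. *The face counts of Fact 6 are positive at inner vertices. At $a_i$, the $i$-th count is $f-1$ and the other two are 0. For every edge $xy$ and every other vertex $z$, some $i$ satisfies $z_i>\max\{x_i,y_i\}$.*
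2. *For an inner vertex $v$, let $v_i'$ be the number of vertices in the closed region $R_i(v)$ that are not on $P_{i-1}(v)$. For $v=a_i$, let $(v'_i,v'_{i+1},v'_{i+2})=(n-2,1,0)$. Placing each $v$ at $(v_1',v_2')$ gives a straight-line drawing on the $(n-2)\times(n-2)$ grid.*
3. *The counterclockwise preordering of the tree of color 1, starting with the edge $a_1a_3$, is a canonical ordering of $G$ in the sense of [11].*

**Theorem 4.2.** *A straight-line drawing of $G$ on the $(n-2)\times(n-2)$ grid and a canonical ordering of $G$ can be computed in $O(\log n)$ space.*

*Proof.* A vertex lies in the closed region $R_i(v)$ if it lies on a face of that region. So the numbers $v_i'$ are obtained as in Theorem 4.1. A preordering of an embedded tree is obtained by walking around the tree. Apply Fact 7(2) and Fact 7(3). ∎

### 4.3 General Planar Graphs

To keep the side $n-2$, we must triangulate without adding vertices or parallel edges. We do this with a preliminary Schnyder wood of a larger graph.

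**Fact 8** (see [26]). *Let $<_1,<_2,<_3$ be linear orders on a set, such that no element is below another in all three. Join $x$ and $y$ if every other element is above both of them in some order. The resulting graph is planar.*

**Lemma 4.3.** *A simple planar graph $G$ with $n\ge3$ vertices can be extended in $O(\log n)$ space to a simple maximal planar graph on the same vertices.*

*Proof.* Add edges to connect the components, and embed the result by Fact 1. Choose two edges that are consecutive around a vertex. Draw an edge between their other ends alongside them, first erasing that edge if it is present elsewhere. This creates a triangular face $a_1a_2a_3$, which we take as the outer face.

Every other face has a boundary walk of some length $k\ge3$. Insert a cycle of $k$ new vertices in the face, and join its $j$-th vertex to both ends of the $j$-th edge of the walk. Join the whole cycle to one more new vertex inside it. The result is a simple triangulation with $O(n)$ vertices.

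Compute its face counts as in Theorem 4.1. Let $<_i$ order the vertices of $G$ by the $i$-th count, with ties broken by index. For distinct $x$ and $z$, the vertex $x$ has a neighbor other than $z$ in the triangulation. By Fact 7(1), $z$ is therefore above $x$ in some order, so Fact 8 applies. Let $G'$ be the planar graph that it defines. It is computable in logspace. By Fact 7(1), it contains $G$ and the triangle $a_1a_2a_3$.

It remains to count the edges of $G'$. Fix an inner vertex $v$ of $G$ and an index $i$. Let $w$ be the $<_i$-least vertex that is above $v$ in $<_i$ and below $v$ in the other two orders. Such a vertex exists, since $a_i$ qualifies.

Suppose that some other vertex $z$ is above both $v$ and $w$ in no order. Then $z<_iw$, and $z$ is below $v$ in the other two orders. As $z$ is not below $v$ in all three, we have $v<_iz$. This contradicts the choice of $w$. So $vw$ is an edge of $G'$.

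The edge determines $v$ and $i$, because $w$ is above $v$ in exactly one order. Hence $G'$ has at least $3(n-3)+3=3n-6$ edges. ∎

The theorem announced in the introduction now follows.

**Theorem 4.4.** *Given a simple planar graph with $n\ge3$ vertices, a straight-line planar drawing on the $(n-2)\times(n-2)$ grid can be computed deterministically in $O(\log n)$ space.*

*Proof.* The case $n=3$ is immediate. Otherwise, triangulate the graph by Lemma 4.3, embed it by Fact 1, and draw it by Theorem 4.2. Then omit the added edges. ∎
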